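\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ind}{ind}

\title[A fixed point proof of rigidity for convex surfaces]
{A Fixed Point Proof of the Rigidity of Circle-Type Convex Surfaces
in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's two rigidity theorems for convex surfaces in
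hyperbolic 3-space, in a stronger form that contains both. Consider two closed
convex sets of dimension at least two whose ideal boundaries are of circle
type, with point components forming sets of $\sigma$-finite length. We show
that every intrinsic isometry between their boundaries is induced by an ambient
isometry. The proof counts the fixed points of the boundary isometry composed
with the nearest-point retraction. It rests on the Brouwer degree and one
length--area estimate, and does not use Pogorelov's rigidity theorem, the
Pogorelov map, or transfinite induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

We work in the Klein model. Thus $\HH$ is the open unit ball of $\RR^3$, its
ideal boundary is $\Sph$, and hyperbolic convexity agrees with Euclidean
convexity. Hyperbolic distance is denoted by $d$. The \emph{ideal boundary} of
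a closed convex set $X\subset\HH$ is $\Lambda=\overline X\cap\Sph$, where the
closure is taken in $\RR^3$. A compact subset of $\Sph$ is of \emph{circle
type} if each of its components is a closed round disk or a point. Since no
component separates the sphere, the complement of such a set is connected.

Luo and Wu \cite{LW} conjectured that a complete planar surface of curvature at
least $-1$ can be realized, uniquely up to congruence, as the boundary of a
convex set whose ideal boundary is of circle type. This paper concerns the
uniqueness.

\begin{theorem}\label{thm:main}
For $i=1,2$, let $X_i\subset\HH$ be a closed convex set of dimension at least
$2$ whose ideal boundary $\Lambda_i$ is of circle type, possibly empty. Assume
that the union $\PP_i$ of the point components of $\Lambda_i$ has
$\sigma$-finite one-dimensional Hausdorff measure. Then every isometry
$F:\partial X_1\to\partial X_2$ of the intrinsic path metrics is the
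restriction of an isometry of $\HH$.
\end{theorem}

The two main theorems of Zhao \cite[Theorems 1.1 and 1.2]{Zhao} are special
cases.

\begin{corollary}\label{cor:zhao}
Let $X_1,X_2\subset\HH$ be closed noncompact convex sets of dimension at least
$2$. Every intrinsic isometry $\partial X_1\to\partial X_2$ extends to an
isometry of $\HH$ in either of the following cases:
\begin{enumerate}
\item each $\Lambda_i$ is of circle type and has countably many components;
\item each $\Lambda_i$ is a disjoint union of finitely many closed round disks
and a set of $\Hm^1$-measure zero.
\end{enumerate}
\end{corollary}

\begin{remark}
As usual, if $\dim X_i=2$ then $\partial X_i$ means the double of $X_i$ along
its relative boundary. When a point of a double is used as a point of space, we
mean its image under the folding map.
\end{remark}

\subsection{Background and applications}

The rigidity of convex polyhedra is due to Cauchy and Alexandrov. Pogorelov
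\cite{Pog} proved it for arbitrary closed convex surfaces in $\RR^3$; for
closed surfaces in $\HH$, see \cite{Pog} and Milka \cite{Milka}. In the
noncompact case a condition at infinity is necessary, since a half-space and a
wedge have isometric boundaries. Luo, Luo and Rao \cite{LLR} treated ideal
boundaries of length zero. They transfer the surfaces to $\RR^3$ by the
Pogorelov map and apply Pogorelov's theorem there. Zhao \cite{Zhao}, whose work
is the closest to ours, allows disk components. That proof fills the holes of
the transferred surfaces with points and flat ellipses by transfinite
recursion, and treats half-spaces and two-dimensional sets separately.

Our argument makes no transfer to Euclidean surfaces and assumes no earlier
rigidity theorem. In fact Theorem~\ref{thm:main} contains the compact
hyperbolic case and the rigidity theorem of \cite{LLR}. Apart from brevity,
there is a second reason to avoid the Pogorelov map: the local convexity
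property quoted for it in \cite{Zhao} fails in the generality stated there.
Remark~\ref{rmk:pogorelov} gives an example.

Corollary~\ref{cor:zhao} supplies the uniqueness that accompanies the existence
theorems of \cite{LW,Zhao2} for surfaces with countably many ends. It also
contains the discrete Liouville theorem and the discrete Schwarz lemma used for
discrete uniformization in \cite{LLRZ}.

\subsection{Idea of the proof and organization of the paper}

Suppose first that $X_1,X_2$ are compact bodies and that $F$ preserves
orientation and fixes no point. Let $\pi_i$ be the nearest-point retraction
onto $X_i$. Outside $X_1$ the map $F\pi_1$ is a local contraction, so each of
its fixed points has index $+1$. Their number is therefore $1-\delta$, where
$\delta$ is the degree of $p\mapsto p-F(p)$ as a map
$\partial X_1\to\RR^3\setminus\{0\}$. In the same way $F^{-1}\pi_2$ has
$1+\delta$ fixed points outside $X_2$, because the antipodal map of $\Sph$ has
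degree $-1$. So there are two fixed points in total, wherever $X_2$ is placed.
On the other hand, if $F$ changes the length of some chord, an intermediate
value argument produces a position of $X_2$ with three fixed points. Hence $F$
preserves all chords.

In general we first extend $F$ over the ideal boundary. For a generic position
of $X_2$, the point components contribute nothing to the count and each round
disk contributes a nonnegative index. The upper bound of two therefore
survives.

The scheme of playing two fixed points against three is modelled on the work of
He and Schramm on conformal maps of circle domains \cite{HS93}, and the
hypothesis of $\sigma$-finite length is taken from \cite{HS94}. Related ideas
for convex surfaces are Vekua's index argument for infinitesimal rigidity (see
\cite{PSS}) and the comparison of distances to auxiliary points by Alexandrov
and Sen'kin \cite{AS}. We have not found the fixed point count for $F\pi_1$ and
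$F^{-1}\pi_2$ in the literature. The extension of $F$ uses Schramm's
transboundary length--area method \cite{Schramm}, which Luo and Wu \cite{LW}
applied to convex surfaces; compare also \cite[Proposition 4.2]{Zhao}.

Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:ideal}
treats the ideal boundary. Section~\ref{sec:proof} carries out the count and
proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex surfaces and the nearest-point retraction}\label{sec:convex}

Let $X$ be one of the sets in Theorem~\ref{thm:main}. If $\dim X=3$, let $S$ be
the boundary of $\overline X$ in $\RR^3$, and let
$E=\RR^3\setminus\inte\overline X$. If $\dim X=2$, let $S$ be the double of
$\overline X$, and let $E$ be $\RR^3$ cut open along $\overline X$. In both
cases $E$ is a topological $3$-manifold whose boundary is the sphere $S$. Put
\[
\Sigma=S\setminus\Lambda=\partial X,\qquad O=\HH\setminus X\subset E .
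\]
The surface $\Sigma$ is connected. Its closure $\overline\Sigma$ in $S$ is $S$
minus the interiors of the disk components of $\Lambda$.

Fix a homeomorphism $\psi:S\to\Sph$ that is bi-Lipschitz for the Euclidean path
metric of $S$ and is the identity on every disk component. If $\dim X=3$, we
can project from an interior point of $X$. If $\dim X=2$, there are no disk
components, and we map the two sheets to two hemispheres. Diameters and round
disks in $S$ are understood through $\psi$.

We recall the basic properties of the hyperbolic nearest-point retraction $\pi$
onto $X$; see \cite[Chapter 1]{EM}. It extends continuously to the closed ball,
fixes $\overline X$ pointwise, and sends $\Sph\setminus\Lambda$ into $\HH$. For
$z\in O$, the geodesic ray from $\pi z$ through $z$ is retracted to $\pi z$. We
call it a \emph{normal ray}. Every point of $\Sigma$ is the foot of a normal
ray. Setting $\pi z=\pi(z/|z|)$ for $|z|>1$, we obtain a continuous retraction
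\[
\pi:E\longrightarrow S.
\]
When $\dim X=2$, a point of the closed ball is sent to the sheet that faces it.

\begin{lemma}\label{lem:contract}
If $z,w\in O\cup\Sigma$ have distances $a,b$ from $X$, then
\begin{align}
\cosh d(z,w)&\ge\cosh a\cosh b\cosh d(\pi z,\pi w)-\sinh a\sinh b
\label{eq:obtuse}\\
&\ge 1+\cosh a\cosh b\,\bigl(\cosh d(\pi z,\pi w)-1\bigr).\label{eq:diverge}
\end{align}
In particular, if a path stays at distance at least $a$ from $X$, then $\pi$
multiplies its length by at most $1/\cosh a$.
\end{lemma}

\begin{proof}
In the hyperboloid model write $z=p\cosh a+n\sinh a$ and
$w=q\cosh b+n'\sinh b$, where $p=\pi z$, $q=\pi w$, and $n,n'$ are outer unit
normals. Convexity gives $\langle n,q\rangle\le0$ and
$\langle n',p\rangle\le0$. Thus the components of $n$ and $n'$ along the
geodesic $pq$ point away from each other and contribute a nonpositive term to
$\langle n,n'\rangle$. The perpendicular components contribute at most $1$.
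Expanding $\cosh d(z,w)=-\langle z,w\rangle$ now gives \eqref{eq:obtuse}, and
\eqref{eq:diverge} follows from $\cosh(a-b)\ge1$. The last assertion is the
infinitesimal form of \eqref{eq:diverge}.
\end{proof}

Let $\sigma$ be the hyperbolic length element divided by $\cosh d(0,x)$.
Explicitly,
\[
\sigma^2=|dx|^2+\frac{(x\cdot dx)^2}{1-|x|^2}.
\]
So $\sigma$ is conformal to the hyperbolic metric and dominates the Euclidean
one. The next lemma is a version of \cite[Theorem 4.1]{LW}.

\begin{lemma}\label{lem:area}
The $\sigma$-area of $\Sigma$ is at most $16\pi$.
\end{lemma}

\begin{proof}
Each $p\in\Sigma$ with $d(0,p)<r$ equals $\pi z$ for some $z\in O$ with
$d(0,z)=r$. At such a point $z$, the local Lipschitz constant of the retraction
from the hyperbolic metric to $\sigma$ is at most
\[
\frac1{\cosh d(z,\pi z)\cosh d(\pi z,0)}\le4e^{-r}.
\]
This part of $\Sigma$ therefore has area at most
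$16e^{-2r}\cdot4\pi\sinh^2r\le16\pi$. Let $r\to\infty$.
\end{proof}

We shall also use Eilenberg's inequality \cite[2.10.25--26]{Federer}. If $u$ is
a $1$-Lipschitz real function on a metric space, $n\in\{1,2\}$, and $Z$ is a
Borel set of finite $\Hm^n$-measure, then
\begin{equation}\label{eq:eilenberg}
\int_\RR\Hm^{n-1}\bigl(Z\cap\{u=t\}\bigr)\,dt\le2\,\Hm^n(Z).
\end{equation}

\subsection{Degree and the circle index lemma}

We use the Brouwer degree for maps of oriented topological manifolds, and the
fixed point index, as in \cite[VII.5--6 and VIII.4]{Dold}. We also use the
Poincar\'e--Miranda theorem: two continuous functions $v,h$ on a square have a
common zero if $v\ge0$ on the top, $v\le0$ on the bottom, $h\ge0$ on the left
side, and $h\le0$ on the right side.

Let $f:D\to D'$ be a homeomorphism between closed round disks in $\Sph$ with no
fixed point on $\partial D$. Its fixed point index $\ind f$ is the degree over
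$0$ of the map
\begin{equation}\label{eq:index}
z\longmapsto z-f(z/|z|)
\end{equation}
on the open cone $\{t\eta:t>0,\ \eta\in\inte D\}$. In a stereographic
coordinate $\zeta$ whose pole lies outside $D\cup D'$, the index is the winding
number of $\zeta-f(\zeta)$ along $\partial D$. The following is the circle
index lemma of \cite{HS93}. We include the standard proof.

\begin{lemma}\label{lem:circle}
If $f$ preserves orientation, then $\ind f\ge0$.
\end{lemma}

\begin{proof}
If $D\cup D'=\Sph$, extend $f$ to a homeomorphism of $\Sph$. The complements of
$D$ and $D'$ are disjoint, so no fixed point is added, and the Lefschetz
theorem gives $\ind f=2$.

Otherwise we may work in the plane. If one disk contains the other, shrink the
inner circle linearly to its center. This shows that the winding number is $1$.
In the remaining case there is an inversion exchanging $D$ and $D'$ whose
circle contains a point outside $D\cup D'$. Sending that point to infinity and
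rotating, we get $D'=D+c$ with $c>0$. If $\zeta-f(\zeta)$ is real and positive,
then $\zeta$ lies on the open right half of $\partial D$ and $f(\zeta)$ lies on
the open left half of $\partial D'$. There $\zeta$ moves up and $f(\zeta)$
moves down. So the curve $\zeta-f(\zeta)$ crosses the positive real axis only
upwards, and its winding number is nonnegative.
\end{proof}

\section{The isometry at the ideal boundary}\label{sec:ideal}

From now on $X_1,X_2,F$ are as in Theorem~\ref{thm:main}, and the objects of
Section~\ref{sec:convex} carry the corresponding subscripts. The letter $C$
denotes constants that depend only on $\psi_1$ and $\psi_2$.

\subsection{Extension to a homeomorphism}

Collapsing each component of $\Lambda_i$ to a point turns $S_i$ into the end
compactification of $\Sigma_i$, and the homeomorphism $F$ extends to these
compactifications; see \cite{HS93,Schramm}. Thus every component $D$ of
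$\Lambda_1$ corresponds to a component $D^*$ of $\Lambda_2$. For
$Z\subset S_1$ put
\[
Z^*=F(Z\cap\Sigma_1)\cup\bigcup_{D\cap Z\ne\varnothing}D^* .
\]
The collapsing maps are closed and have compact connected fibers. Hence $Z^*$
is compact if $Z$ is compact, and connected if $Z$ is connected.

Let $m_i$ be the measure on $S_i$ that equals $\sigma$-area on $\Sigma_i$,
spherical area on the disk components, and zero on $\PP_i$. It is finite by
Lemma~\ref{lem:area}.

\begin{lemma}\label{lem:osc}
Let $\xi\in\Lambda_1\cap\overline{\Sigma_1}$ lie in the component $D_0$ of
$\Lambda_1$, and set
\[
U_k=\{x\in S_1\setminus D_0:\ x\cdot\xi\ge\tanh k\},\qquad k\in\mathbb N.
\]
Then $m_2(U_k^*)\to0$, and $(\diam U_{k+1}^*)^2\le C\,m_2(U_k^*)$ for all large
$k$.
\end{lemma}

\begin{proof}
Every component other than $D_0$ has positive distance from $\xi$. So the Borel
sets $U_k^*$ decrease to the empty set, and
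$\varepsilon_k:=m_2(U_k^*)^{1/2}\to0$.

\textbf{Step 1. A cross-section with small image.}
Let $M$ be the hyperbolic translation along the diameter through $\xi$ that
takes $(\tanh k)\xi$ to $0$. Define $u(x)=M(x)\cdot\xi$ on $S_1$. For $0<t<1/2$
put $c_t=\{u=t\}\setminus D_0$. Then $c_t\subset U_k$, and
$U_{k+1}\subset\{u>t\}$ because $\tanh1>1/2$. For large $k$, the plane section
$\{u=t\}$ of $S_1$ is a Jordan curve. It meets $D_0$ in a connected set,
possibly empty, since $D_0$ is a round disk or a point. Hence $c_t$ and $c_t^*$
are connected.

Give $\Sigma_1$ the path metric of $M^*\sigma$. Then $u$ is $1$-Lipschitz, and
the area is at most $16\pi$ by Lemma~\ref{lem:area} applied to $M(X_1)$. Since
$F$ preserves hyperbolic lengths, $F^*\sigma=\lambda\,M^*\sigma$ for a positive
continuous function $\lambda$. Define
\[
L(t)=\int_{c_t\cap\Sigma_1}\lambda\,d\Hm^1
+\sum_{D\cap c_t\ne\varnothing}\diam D^* .
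\]
The set $\PP_1$ has $\sigma$-finite length and there are only countably many
disks. So by \eqref{eq:eilenberg} with $n=1$, for almost every $t$ the set
$c_t$ meets only countably many components of $\Lambda_1$. For such $t$, the
distance from any fixed point of $c_t^*$ maps $c_t^*$ onto an interval of
measure at most $CL(t)$. Therefore $\diam c_t^*\le CL(t)$.

Next, \eqref{eq:eilenberg} with $n=2$ and the Cauchy--Schwarz inequality give
\[
\int_0^{1/2}L(t)\,dt
\le2\int_{U_k\cap\Sigma_1}\lambda\,d\Hm^2
+\sum_{D\cap U_k\ne\varnothing}\diam M(D)\,\diam D^*
\le C\varepsilon_k .
\]
For the last inequality, note that $\int_{U_k\cap\Sigma_1}\lambda^2\,d\Hm^2$ is
the $\sigma$-area of $F(U_k\cap\Sigma_1)$, that the sets $M(D)\subset\Sph$ are
disjoint, and that the squared diameter of a round disk is at most a constant
times its area. We can thus fix $t$ such that $c_t^*$ lies in a closed round
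disk $B\subset S_2$ with $\diam B\le C\varepsilon_k$.

\textbf{Step 2. The inner side of the section is mapped into $B\cup D_0^*$.}
The compact sets $\{u\ge t\}^*$ and $\{u\le t\}^*$ cover $S_2$. Their
intersection is $\{u=t\}^*$, which lies in $B\cup D_0^*$. The set
$W=S_2\setminus(B\cup D_0^*)$ is connected, being the complement of two round
disks, or of a disk and a point. So $W$ lies in one of the two compact sets and
misses the other.

Fix two points of $\Sigma_1$, independent of $k$. For large $k$ both lie in
$\{u<t\}$, and $B$ is too small to contain both of their images. Thus $W$ meets
$\{u\le t\}^*$, and so it misses $\{u\ge t\}^*$. Since $U_{k+1}^*$ is disjoint
from $D_0^*$, we conclude that $U_{k+1}^*\subset B$.
\end{proof}

\begin{proposition}\label{prop:extend}
The map $F$ extends to a homeomorphism $S_1\to S_2$ that takes each component
$D$ of $\Lambda_1$ onto $D^*$.
\end{proposition}

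\begin{proof}
By Lemma~\ref{lem:osc}, $F$ has a limit at every point of
$\Lambda_1\cap\overline{\Sigma_1}$, so it extends continuously to
$\overline{\Sigma_1}$. The same holds for $F^{-1}$, and the two extensions are
inverse to each other by density. In particular $D\cap\overline{\Sigma_1}$,
which is a circle or a point, is mapped homeomorphically onto
$D^*\cap\overline{\Sigma_2}$. So disks correspond to disks, and we extend $F$
over each of them by coning. The result is continuous because, on either side,
only finitely many disks have diameter above any given positive number. A
continuous bijection $S_1\to S_2$ is a homeomorphism.
\end{proof}

We keep the name $F$ for this extension.

\subsection{General position}

Let $G$ be the six-dimensional group of orientation-preserving isometries of
$\HH$, acting on the closed ball. The density argument in the next proof is of
the kind used by Mal\'y and Martio \cite{MM} for Lusin's condition (N).

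\begin{proposition}\label{prop:generic}
For almost every $A\in G$, we have $AF(p)\ne p$ for all
$p\in\overline{\Sigma_1}$.
\end{proposition}

\begin{proof}
We first show that the graph of $F$ over $\PP_1$ is $\Hm^2$-null. Give $S_1$
the metric and the finite measure
\[
\rho(p,q)=|\psi_1(p)-\psi_1(q)|+|\psi_2F(p)-\psi_2F(q)|,
\qquad\mu(Z)=m_1(Z)+m_2(F(Z)).
\]
The map $p\mapsto(p,F(p))$ is Lipschitz for $\rho$, and $\mu(\PP_1)=0$.

Fix $\xi\in\PP_1$. The set $F^{-1}(U_k^*)$ is the union of $U_k$ and the
components meeting it. Let $\delta_k$ be its $\rho$-diameter. Its closure
contains $\xi$, so it lies in the closed ball $B_\rho(\xi,\delta_k)$. Apply
Lemma~\ref{lem:osc} to $F$ and to the identity of $\Sigma_1$. This gives
$\delta_k\to0$ and, for large $k$,
\[
\delta_{k+1}^2\le C\mu\bigl(B_\rho(\xi,\delta_k)\bigr).
\]
Also $C\delta_k\ge1-\tanh k\ge e^{-2k}$ for large $k$. As $e^2<8$, it follows
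that $\delta_k\le8\delta_{k+1}$ for infinitely many $k$. So every $\xi\in\PP_1$
is the center of arbitrarily small balls with $r^2\le C\mu(B_\rho(\xi,r))$,
where $C$ is independent of $\xi$. The $5r$-covering lemma now gives
$\Hm^2_\rho(\PP_1)\le C\mu(W)$ for every open set $W\supset\PP_1$. By outer
regularity of $\mu$, we get $\Hm^2_\rho(\PP_1)=0$.

The graph of a homeomorphism between two circles has finite length. Hence the
graph of $F$ over all of $\Lambda_1\cap\overline{\Sigma_1}$ is $\Hm^2$-null in
$\Sph\times\Sph$. The graph over $\Sigma_1$ is a countable union of Lipschitz
images of planar sets, so it is $\Hm^3$-null in $\HH\times\HH$.

Let $Y$ be $\Sph$ or $\HH$, and let $n=\dim Y$. The map $G\times Y\to Y\times Y$
given by $(A,y)\mapsto(Ay,y)$ is a submersion with fibers of dimension $6-n$.
The preimage of the graph is locally the product of an $\Hm^n$-null set and a
$(6-n)$-cube, so it is $\Hm^6$-null. Its projection to $G$ is therefore null.
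These two projections contain every $A$ for which $AF$ fixes a point of
$\overline{\Sigma_1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Gluing the exteriors}

Orient $S_i$ as the boundary of $E_i$. Replacing $X_2$ by a mirror image if
necessary, we assume that $F:S_1\to S_2$ preserves orientation. Form the
topological $3$-manifold
\[
N=E_1\cup_FE_2 .
\]
It is oriented by the standard orientation on $E_1$ and the \emph{opposite} of
the standard orientation on $E_2$. Define continuous maps
$\Phi_1,\Phi_2:N\to\RR^3$ by
\[
(\Phi_1z,\Phi_2z)=
\begin{cases}
(z,\ F\pi_1z),&z\in E_1,\\
(F^{-1}\pi_2z,\ z),&z\in E_2,
\end{cases}
\]
and put $V=\Phi_1-\Phi_2$.

We write $\Sigma\subset N$ for the common image of $\Sigma_1$ and $\Sigma_2$.
On $N_0=O_1\sqcup\Sigma\sqcup O_2$, both $\Phi_1$ and $\Phi_2$ take values in
$\HH$. A \emph{coincidence} of $A\in G$ is a point $z\in N_0$ with
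$\Phi_1z=A\Phi_2z$. Replacing $(X_2,F)$ by $(AX_2,AF)$ turns the coincidences
of $A$ into those of the identity.

\begin{lemma}\label{lem:stable}
Let $z\in O_1\sqcup O_2$ be a coincidence of $A$. Then $z$ is isolated, and any
given neighborhood of $z$ contains a coincidence of every $A'$ close enough to
$A$. If $A$ is the identity, then $V$ has local degree $+1$ at $z$.
\end{lemma}

\begin{proof}
The coincidences in $O_1$ are the fixed points of $T=AF\pi_1$, and those in
$O_2$ are the fixed points of $T=A^{-1}F^{-1}\pi_2$. Let $B\subset O_i$ be a
small closed hyperbolic ball centered at $z$. Since $F$ preserves lengths,
Lemma~\ref{lem:contract} shows that $T|_B$ has Lipschitz constant less than
$1$. So $z$ is its only fixed point, and $T(B)\subset\inte B$. This inclusion
persists when $A$ is perturbed, and hence so does the existence of a fixed
point in $B$.

As $B$ is convex, the linear homotopy from $T$ to the constant $z$ has no fixed
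point on $\partial B$. Thus $\mathrm{id}-T$ has local degree $+1$ for the
standard orientation. When $A$ is the identity, $V=\mathrm{id}-T$ on $O_1$ and
$V=-(\mathrm{id}-T)$ on $O_2$. In the second case the minus sign reverses the
orientation of $\RR^3$, which cancels the reversed orientation of $E_2$.
\end{proof}

\subsection{At most two coincidences}

\begin{proposition}\label{prop:two}
No $A\in G$ has three distinct coincidences of which at least two lie off
$\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $A$ has three such coincidences. If one of them, $z$, lies on
$\Sigma$, choose $z'\in O_1$ near $z$ and then $A'$ near $A$ with
$\Phi_1z'=A'\Phi_2z'$. The other two persist by Lemma~\ref{lem:stable}. So we
may assume that all three lie off $\Sigma$. By the same lemma we may perturb
$A$ once more, so that it satisfies Proposition~\ref{prop:generic}. After
replacing $(X_2,F)$ by $(AX_2,AF)$, the map $V$ has at least three zeros in
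$O_1\sqcup O_2$ and none on $\overline{\Sigma_1}$. We compute its degree in two
ways.

\textbf{Step 1. The degree is $2$.}
On $E_1$ and $E_2$ we have $V(z)=\pm(z-T(z))$ with $|T|\le1$, so $V$ is proper.
A value of norm greater than $2$ is attained only in the two copies of
$\{|z|>1\}$. On each copy, the homotopy $\pm(z-sT(z))$, $0\le s\le1$, shows that
the degree over this value is that of $\pm\mathrm{id}$. With our orientations,
this is $+1$ for both copies.

\textbf{Step 2. The degree is at least $3$.}
We locate the zeros of $V$. There are none with $|z|>1$. There are none in
$\Sph\setminus\Lambda_i\subset E_i$ either, since $\pi_i$ sends this set into
$\Sigma_i$, which gives $|T(z)|<1$. So every zero lies in $O_1\sqcup O_2$ or in
the interior of a disk component $D$ of $\Lambda_1$. For such a disk let
\[
N_D=\{t\eta\in E_1:\ t\ge1,\ \eta\in\inte D\}
\cup\{tF(\eta)\in E_2:\ t\ge1,\ \eta\in\inte D\}.
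\]
The sets $O_1$, $O_2$ and $N_D$ are open in $N$, are pairwise disjoint, and
cover the compact set $V^{-1}(0)$. Hence each of them contains a compact set of
zeros, only finitely many contain any, and $\deg V$ is the sum of their
contributions.

By Lemma~\ref{lem:stable}, $O_1$ and $O_2$ together contribute at least $3$. On
$N_D$ use the chart $t\eta\mapsto t\eta$, $tF(\eta)\mapsto\eta/t$. It is an
orientation-preserving homeomorphism onto the open cone over $\inte D$. On the
two halves of $N_D$, the map $V$ equals
\[
t\eta-F(\eta)\qquad\text{and}\qquad\eta-tF(\eta)=t\bigl(\eta/t-F(\eta)\bigr).
\]
In this chart, $V$ is thus a positive function times the map \eqref{eq:index}
with $f=F|_D$. So $N_D$ contributes $\ind(F|_D)$, which is nonnegative by
Lemma~\ref{lem:circle}. We obtain $\deg V\ge3$, contradicting Step~1.
\end{proof}

\subsection{A stretched chord gives three coincidences}

\begin{proposition}\label{prop:three}
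Suppose that $d(p,q)<d(F(p),F(q))$ for some $p,q\in\Sigma_1$. Then some
$A\in G$ has three distinct coincidences, at least two of which lie in $O_1$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The first two points.}
Moving $p$ slightly, we may assume that $d(p,q)>0$; this matters only for a
double. Put $\ell=d(F(p),F(q))$. Choose normal rays of $X_1$ at $p$ and $q$,
and let $P,Q$ be their points at distance $r$ from $X_1$. By
\eqref{eq:diverge}, $d(P,Q)\to\infty$ as $r\to\infty$. So we can fix $r>0$ with
\[
d(\Phi_1P,\Phi_1Q)=d(P,Q)=\ell=d(\Phi_2P,\Phi_2Q).
\]
Define two continuous functions on $N_0$ by
\[
g_P(z)=\frac{\cosh d(\Phi_1z,P)}{\cosh d(\Phi_2z,F(p))}-1,\qquad
g_Q(z)=\frac{\cosh d(\Phi_1z,Q)}{\cosh d(\Phi_2z,F(q))}-1.
\]
It suffices to find a common zero $R\notin\{P,Q\}$. Indeed, the images of
$(P,Q,R)$ under $\Phi_2$ and $\Phi_1$ then have the same mutual distances, so
an isometry $A$ takes the first triple to the second. Composing with the
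reflection in a plane through the triple if necessary, we get $A\in G$.

Since $F\pi_1$ is locally $1$-Lipschitz on $O_1$, we have $g_P\ge0$ near $P$
and $g_Q\ge0$ near $Q$. Choose a continuous function $\beta\ge0$ that is
positive at $P$ and $Q$ and is supported in $\{\max(g_P,g_Q)\ge0\}$. Set
\[
v=\max(g_P,g_Q)+\beta,\qquad h=\min(g_P,0)-\min(g_Q,0).
\]
If $v(R)=0$, then $\beta$ and $\max(g_P,g_Q)$ both vanish at $R$. In particular
$R\notin\{P,Q\}$. If also $h(R)=0$, then $g_P(R)=g_Q(R)=0$. It remains to find
a common zero of $v$ and $h$.

\textbf{Step 2. The sign of $h$ on two lines.}
Let $L_p\subset N_0$ be the union of the chosen normal ray of $X_1$ at $p$ and
a normal ray of $X_2$ at $F(p)$. Define $L_q$ in the same way. We claim that
$h\ge0$ on $L_p$.

On the first ray $\Phi_2=F(p)$, so $g_P\ge0$ and hence $h\ge0$. For the second
ray, note that the closed $r$-neighborhood of $X_1$ is convex and contains $Q$,
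and that the part of the first ray beyond $P$ is normal to it. So the triangle
$pPQ$ has angle at most $\pi/2$ at $P$, and the law of cosines gives
\[
\cosh d(p,Q)\le\cosh r\cosh\ell .
\]
Let $z$ be the point of the second ray at distance $s$ from $X_2$. Then
$\Phi_1z=p$, and \eqref{eq:obtuse} with $b=0$ gives
$\cosh d(z,F(q))\ge\cosh s\cosh\ell$. Therefore
\[
g_Q(z)\le\frac{\cosh r}{\cosh s}-1=g_P(z),
\]
which proves the claim. By symmetry, $h\le0$ on $L_q$.

\textbf{Step 3. Closing up a square.}
Take a path $\gamma$ from $p$ to $q$ in $\Sigma$. For $i=1,2$, prolong it a
little into $O_i$ along $L_p$ and $L_q$. Then push it off the boundary of the
manifold $O_i\cup\Sigma$, keeping the endpoints fixed. This gives a path
$\gamma_i$ in $O_i$ from $L_p$ to $L_q$ such that $\pi_i\gamma_i$ is homotopic
to $\gamma$ in $\Sigma$ relative to the endpoints.

Now slide $\gamma_i$ outwards along the normal rays, which does not change
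$\pi_i\gamma_i$. On $\gamma_1$, the numerators in $g_P$ and $g_Q$ tend
uniformly to infinity while the denominators stay fixed. On $\gamma_2$ the
reverse happens. So eventually $v>0$ on $\gamma_1$. Likewise $g_P,g_Q<0$ on
$\gamma_2$, which gives $\beta=0$ and $v<0$ there.

The paths $\gamma_1,\gamma_2$ and the segments of $L_p,L_q$ between them form a
loop. Sliding along the normal rays deforms it in $N_0$ to $\pi_1\gamma_1$
followed by the reverse of $\pi_2\gamma_2$, so it is null-homotopic. Hence
there is a continuous map from a square to $N_0$ with top $\gamma_1$, bottom
$\gamma_2$, left side in $L_p$, and right side in $L_q$. The
Poincar\'e--Miranda theorem gives a common zero of $v$ and $h$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:two} and~\ref{prop:three} show that
$d(F(p),F(q))\le d(p,q)$ for all $p,q\in\Sigma_1$. The same argument applies to
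$F^{-1}$, so equality holds. Thus $F$ defines a distance-preserving map between
subsets of $\HH$, and every such map is the restriction of an isometry of
$\HH$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zhao}]
In case (1), the set $\PP_i$ is countable. In case (2), let $\xi$ be a point of
the null set. Almost every small circle about $\xi$ misses both the null set
and the finitely many disks, so $\{\xi\}$ is a component of $\Lambda_i$. The
remaining components are the disks. In both cases $\Lambda_i$ is of circle type
with $\Hm^1(\PP_i)=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rmk:pogorelov}
We give the example mentioned in the introduction; it is not used above. In the
hyperboloid model, the first component of the Pogorelov map is
$P_1(x,y)=2(x_1,x_2,x_3)/(x_0+y_0)$. It is asserted in
\cite[Theorem 2.13(2)]{Zhao} that if $X_1$ and $X_2$ contain $e=(1,0,0,0)$ in
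their interiors, then the surface $P_1(x,F(x))$ lies locally on the boundary of
a convex set containing $0$.

Let $X_1$ be a half-space containing $e$ whose boundary plane is at distance
$a>0$ from $e$ and contains the geodesic
\[
x(s)=(\cosh a\cosh s,\ \sinh a\cosh s,\ \sinh s,\ 0).
\]
Let $X_2$ be a wedge of angle $2\theta<\pi$ that contains $e$ on its bisecting
plane, at distance $b>0$ from the edge. Let $F$ fold $\partial X_1$ onto
$\partial X_2$ so that the geodesic crosses the edge perpendicularly at $s=0$,
in the point of the edge nearest to $e$. The law of cosines gives
\[
c(s):=P_1\bigl(x(s),F(x(s))\bigr)
=\frac{2(\sinh a,\ \tanh s,\ 0)}{\cosh a+\cosh b-\sinh b\cos\theta\,|\tanh s|}.
\]
For $s\ne0$, the midpoint of $c(s)$ and $c(-s)$ is $\kappa c(0)$ with
$\kappa>1$. Consider a convex set containing $0$ and a neighborhood of $c(0)$
in the surface. It has $c(0)/2$ as an interior point and contains
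$\kappa c(0)$ for small $s$. So $c(0)$ is also an interior point, contrary to
the assertion. The example concerns only this intermediate statement. The
rigidity theorems of \cite{LLR,Zhao} hold by Theorem~\ref{thm:main}.
\end{remark}

\end{document}
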